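\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Online Vector Packing and Covering with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In vector packing and vector covering, $n$ items from $[0,1]^d$ arrive online
and are placed in bins. A packing should use few bins, each with total at
most~$1$ in every coordinate. A covering should have many bins with total at
least~$1$ in every coordinate. Both problems can be solved optimally with
$O(n\log n)$ bits of advice. We determine what shorter advice can achieve.

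For packing, it achieves little. Every algorithm with $o(n\log n)$ bits of
advice has asymptotic competitive ratio at least $d/6$, even if it is
randomized. First-Fit has ratio $d+0.7$ and uses no advice, so it is optimal up
to a constant factor until the advice is of the same order as a complete
solution. The best earlier bound we know of is $\Omega(d/\log^2 d)$, for
algorithms without advice.

For covering, a constant number of bits raises the best ratio from
$\Theta(1/d)$ to $1/2-\eps$ in every dimension, and more advice adds little:
the best ratio attainable with $o(n\log n)$ bits is $1/2+\Theta(1/\sqrt d)$.
The two problems thus exchange the roles they have in one dimension, where
constant advice helps for packing and is useless for covering.
\end{abstract}

\section{Introduction}

An item is a vector in $[0,1]^d$, and the \emph{level} of a bin is the sum of
its items. In \emph{vector packing}, no coordinate of a level may exceed~$1$,
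and the number of non-empty bins is minimized. In \emph{vector covering}, a bin
is \emph{covered} if every coordinate of its level is at least~$1$, and the
number of covered bins is maximized. For $d=1$, these are bin packing and bin
covering. An online algorithm must assign each item to a bin, permanently,
before seeing the next one.

Boyar, Favrholdt, Kamali, and Larsen~\cite{BFKL} studied how much knowledge of
the future is needed for online bin covering, and found the answer to be quite
unlike that for bin packing. We address the same question for both problems in
any number of dimensions.

\subsection{Offline algorithms}

For fixed $d$, vector packing has a polynomial-time algorithm with asymptotic
ratio arbitrarily close to $1+\ln d$~\cite{BCS}. Vector covering has one with
ratio $\Omega(1/\log d)$~\cite{AAC}. Running time plays no part in this
article, and our impossibility results are unconditional.

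\subsection{Online algorithms}

Garey, Graham, Johnson, and Yao~\cite{GGJY} showed in 1976 that First-Fit has
asymptotic ratio $d+0.7$ for vector packing. Azar, Cohen, Kamara, and
Shepherd~\cite{ACKS} proved a nearly linear lower bound on the absolute ratio.
For the asymptotic ratio, Balogh, Epstein, and Levin~\cite{BEL} proved
$\Omega(d/\log^2 d)$, and Bansal and Cohen~\cite{BC} proved
$\Omega(d/\log^3 d)$ for randomized algorithms.

For vector covering with $d\ge2$, Alon et al.~\cite{AAC} gave online algorithms
with ratios arbitrarily close to $1/(2d)$. They also showed that no
deterministic algorithm exceeds $2/(2d+1)$.

\subsection{Online algorithms with advice}

We work in the tape model~\cite{BKKKM}, where the algorithm may read bits
prepared by an oracle that has seen the whole input. The advice has size $s(n)$
if at most $s(n)$ bits are read on inputs of length at most~$n$. A packing
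algorithm $\alg$ is \emph{$c$-competitive} if
$\alg(\sigma)\le c\cdot\opt(\sigma)+O(1)$ for all inputs $\sigma$. For covering,
the condition is $\alg(\sigma)\ge c\cdot\opt(\sigma)-O(1)$. The dimension is
fixed while $n$ grows. Constants in additive terms and in advice sizes may
depend on $d$ and $\eps$, whereas constants in competitive ratios are absolute.

In one dimension, constant advice improves the ratio for packing~\cite{ADKRR},
and $O(n)$ bits give ratio $1+\eps$~\cite{RRS}. For covering, Boyar et
al.~\cite{BFKL} proved that $o(\log\log n)$ bits cannot beat the ratio $1/2$ of
Dual-Next-Fit, and that $O(\log\log n)$ bits can; see also~\cite{BNV}. For both
problems, $\Omega(n\log\opt)$ bits are needed for exactly optimal
solutions~\cite{BKLL,BFKL}.

Less is known in higher dimensions. Nilsson and Vujovic~\cite{NV} obtained
ratio $5/2$ for packing in two dimensions with logarithmic advice.
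Mikkelsen~\cite{M} proved that online graph coloring needs $\Omega(n\log n)$
bits for ratio $n^{1-\eps}$. The reduction from coloring to vector packing uses
one coordinate per item, however, so it gives nothing for fixed~$d$.

\subsection{Contributions}

Table~\ref{tab:results} summarizes the results. The main one is
Theorem~\ref{thm:pack}: a packing algorithm with $o(n\log n)$ bits of advice has
ratio at least $d/6$. Consequently, for every ratio $c$ with $1\le c<d/6$, advice
of size $\Theta(n\log n)$ is necessary and sufficient. The bound applies to
any kind of prediction that can be written with $o(\log n)$ bits per item, even
if the prediction is free of errors.

\begin{table}[ht]
\centering
\caption{Best competitive ratios in dimension $d$.}\label{tab:results}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Advice & Packing & Covering\\ \hline\hline
none & $\Theta(d)$ & $\Theta(1/d)$ \cite{AAC}\\ \hline
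$O(1)$, or $o(\log\log n)$ & $\Theta(d)$ &
  $1/2$, as a supremum (Theorem~\ref{thm:const})\\ \hline
$O(n\log\log n)$, or $o(n\log n)$ & $\Theta(d)$ (Theorem~\ref{thm:pack}) &
  $1/2+\Theta(1/\sqrt d)$ (Theorems~\ref{thm:cover}, \ref{thm:sqrt})\\ \hline
$O(n\log n)$ & $1$ & $1$\\ \hline
\end{tabular}
\end{table}

For covering, constant advice removes the dependence on the dimension, and we
find the order of the further gain available from $o(n\log n)$ bits. We also
show that two dimensions already force $\Omega(n\log n)$ bits for any ratio
close to~$1$ (Theorem~\ref{thm:two}).

\subsection{Techniques}

The hard input consists of $k$ phases with $N$ items each, and an optimal bin
takes one item from each phase. We want almost every pair of items that the
algorithm puts together to be incompatible with all later items. The obstacle
is that the later items then reveal which pairs were correct. An algorithm
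could give up a few phases, learn the structure of the optimal solution, and
place the rest of the input well.

We prevent this by controlling the information in a phase. Each item carries a
\emph{window}, drawn from a set much larger than $N$. Two earlier items are
jointly compatible with at most one window. A single earlier item holds only a
share of the secret, in the sense of Shamir~\cite{S}, and what it says about
the future takes far fewer than $N$ values. After sorting, a whole phase
therefore says only $o(N)$ bits about the future, while hitting a window costs
$\Omega(\log N)$ bits.

The constraints involved are prefix conditions, so three coordinates per phase
suffice to express them all. Conflicts between an entry near~$1$ and tiny
entries are used as in~\cite{ACKS,BEL}. Forcing equality by two opposite
coordinates is a device from~\cite{W}.

The first covering algorithm separates the coordinates whose total volume is
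much larger than $\opt$ from the others. A small fraction of the input covers
the former. For the latter, constantly many frequencies describe a good
solution, as in the bin packing algorithms of~\cite{ADKRR}. The second
algorithm combines linear grouping~\cite{FL} with advice that names the type of
each item~\cite{RRS}. Its new step is to cut each optimal bin into $O(\sqrt d)$
parts and to show that rounding does no harm if all parts but one are doubled.

\section{Near-optimal solutions and advice}

An oracle can name the bin of every item in an optimal solution with
$O(n\log n)$ bits. In two dimensions, this order is needed even for
approximate solutions.

\begin{theorem}\label{thm:two}
For $d\ge2$, advice of size $\Omega(n\log n)$ is necessary for a packing ratio
below $3/2$ and for a covering ratio above $3/4$.
\end{theorem}

\begin{proof}
Here and later, unused coordinates are copies of a used one. Let $\pi$ be a
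uniformly random permutation of $\{0,\dots,N-1\}$ and let $Z=4N^2$. The input
has three phases, given by the numbers
\[ Z+s,\qquad 3Z+tN,\qquad -(4Z+tN+\pi(t))\qquad(0\le s,t<N). \]
The number $z$ stands for the item
$(\frac13+\frac{z}{15Z},\frac13-\frac{z}{15Z})$. Four items never fit in a bin,
and two never cover one. Three items fit, or cover, exactly when their numbers
sum to zero. This requires one item from each phase, with the same $t$ in the
last two and with $s=\pi(t)$. Thus $\opt=N$ for both problems.

Fix the advice. After two phases, the bins holding exactly one item from each
phase define at most $N$ disjoint pairs $(s,t)$, independent of $\pi$. Let
$m=\lceil\eps N\rceil$. The probability that at least $m$ pairs satisfy
$s=\pi(t)$ is at most $\binom Nm (N-m)!/N!=1/m!$. With fewer than
$\log(m!)=\Omega(N\log N)$ bits, there is therefore a $\pi$ for which every
advice string gives fewer than $\eps N$ zero-sum triples. The algorithm then uses
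at least $(3-\eps)N/2$ bins, or covers at most $(3+\eps)N/4$ bins.
\end{proof}

\section{Impossibility results for advice of size $o(n\log n)$}\label{sec:lower}

We first describe the input abstractly and then encode it as vectors, once for
each problem. Logarithms are binary, and $w[m]$ is the prefix of length $m$ of a
string $w$.

\subsection{The input}

Fix $k\ge3$, and let $q>k$ be a large prime. For $1\le p\le k$, put
\[ u_p=2^{k-p+1}-2,\qquad L=u_1,\qquad m_p=L-u_p,\qquad n_p=2u_p,
   \qquad N=q^{2L-1}. \]
Then $u_p=2u_{p+1}+2$. As $p$ grows, $m_p$ increases from $0$ to $L$ and $n_p$
decreases from $2L$ to $0$.

There are $N$ \emph{teams}. Each draws strings $x,y\in\F_q^L$ and
$r\in\F_q^{2L}$, all uniformly and independently. Table~\ref{tab:notation}
defines the data of a team in phase~$p$.

\begin{table}[ht]
\centering
\caption{Notation for Section~\ref{sec:lower}. The last two rows are for $p<k$.}
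\label{tab:notation}
\medskip
\begin{tabular}{|l|l|}
\hline
Name & Definition\\ \hline\hline
share $a_p$ & $x+py\in\F_q^L$\\ \hline
window $w_p$ & $(x[m_p],\,y[m_p],\,r[n_p])$\\ \hline
record & $(w_p,a_p)$\\ \hline
fresh part $f_p$ & symbols $n_{p+1}+1,\dots,n_p$ of $r$\\ \hline
reduced record & $(x[m_p],\,y[m_p],\,r[n_{p+1}],\,a_p)$\\ \hline
\end{tabular}
\end{table}

A record is determined by its reduced record and its fresh part. The number of
possible windows in a phase is
\begin{equation}\label{eq:windows}
q^{2m_p+n_p}=q^{2L}=qN.
\end{equation}
The first $m_p$ symbols of $a_p$ follow from $x[m_p]$ and $y[m_p]$, so the number
of possible reduced records is
\begin{equation}\label{eq:reduced}
q^{2m_p+n_{p+1}+u_p}=q^{2L-u_p+2u_{p+1}}=q^{2L-2}=N/q.
\end{equation}

The input has $k$ phases and length $n=kN$. In each phase, each team
contributes one item, which is a fixed function of the phase and the team's
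record. In phase $p<k$, the items are sorted by reduced record, with ties broken
by team number. In phase $k$, they are sorted by team number.

\begin{definition}
Let $i<j$. An item of phase $i$ from a team with strings $x,y,r$ and an item of
phase $j$ from a team with strings $x',y',r'$ are \emph{compatible} if
\[ (x+iy)[m_j]=(x'+iy')[m_j]\qquad\text{and}\qquad r[n_j]=r'[n_j]. \]
\end{definition}

Items of the same team are compatible. Suppose that an item of phase $\ell$,
with strings $x',y',r'$, is compatible with given items of phases $i<j<\ell$. The
records of these two items determine $(x'+iy')[m_\ell]$ and $(x'+jy')[m_\ell]$.
Since $i\ne j$ in $\F_q$, they determine $x'[m_\ell]$ and $y'[m_\ell]$. The record
from phase $i$ also determines $r'[n_\ell]$. Hence the two items determine a
single window that the third must have.

A phase is \emph{single} in a bin if the bin receives exactly one item from it.
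Consider a bin in which at least two phases before $\ell$ are single. It
\emph{offers} to phase $\ell$ the window determined by the items of its first two
single phases.

\subsection{Few windows are offered correctly}

\begin{lemma}\label{lem:main}
Fix $\eps>0$ and a deterministic online algorithm, and let
$b\le\frac\eps2N\log q$. With probability $1-o(1)$ as $q\to\infty$, the
following holds for all advice strings of length $b$ and all $\ell\ge3$: fewer
than $\eps N$ items of phase $\ell$ have a window that is offered to phase~$\ell$.
\end{lemma}

\begin{proof}
Fix $\ell$. For $p<\ell$, let the \emph{table} $T_p$ be the multiset of reduced
records in phase $p$. Let $F_p$ be the list of fresh parts in that phase, in
order of arrival. Because the phase is sorted, $T_p$ and $F_p$ determine its
sequence of records. By~\eqref{eq:reduced}, the tuple
$T=(T_1,\dots,T_{\ell-1})$ has at most $(N+1)^{kN/q}$ possible values.

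We claim that $F=(F_1,\dots,F_{\ell-1})$ is independent of the $N$ windows of
phase $\ell$. The string $r$ is the concatenation $f_{k-1}\cdots f_1$. For
$p<\ell$, condition on the strings $x$, $y$, and $f_{p+1},\dots,f_{k-1}$ of all
teams. This fixes the windows of phase $\ell$, the lists
$F_{p+1},\dots,F_{\ell-1}$, and the order of the teams in phase $p$. The strings
$f_p$ remain uniform and independent, so $F_p$ is uniform. Applying this for
$p=\ell-1,\dots,1$ proves the claim.

Now fix an advice string and a candidate value $T^*$ for the tables. We do not
condition on $T=T^*$. Run the algorithm on the $\ell-1$ phases described by
$T^*$ and $F$, and let $W$ be the set of windows offered to phase $\ell$. (If the
run is undefined, let $W$ be empty.) The set $W$ is a function of $F$ alone, and
$|W|\le kN$, since a non-empty bin offers at most one window.

Given $F$, the windows of the teams in phase $\ell$ are independent and
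uniform. By~\eqref{eq:windows}, each lies in $W$ with probability at most $k/q$.
Hence at least $\eps N$ of them lie in $W$ with probability at most
$2^N(k/q)^{\eps N}$.

The actual run is the one with $T^*=T$. A union bound over $\ell$, the advice,
and $T^*$ shows that the conclusion fails with probability at most
\[ k\cdot2^{b}\cdot(N+1)^{kN/q}\cdot2^N(k/q)^{\eps N}. \]
As $\log(N+1)\le2L\log q$, the logarithm of this bound is at most
$-\frac\eps2N\log q+O(N)$, which tends to $-\infty$.
\end{proof}

For fixed $k$, we have $N\log q=\Theta(n\log n)$. By Bertrand's postulate, every
large integer is within a constant factor above a length of the form $kN$, so
the resulting bounds hold for all large input lengths.

The failure bound does not depend on the algorithm. For a randomized algorithm,
we can therefore average over its random bits. This gives a fixed input on which
the conclusion holds with probability $1-o(1)$, and so the next two theorems also
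apply to expected ratios.

\subsection{Packing}

\begin{theorem}\label{thm:pack}
Let $k\ge3$ and $d\ge3k-2$. Any algorithm for vector packing, deterministic or
randomized, with competitive ratio below $k/2$ needs $\Omega(n\log n)$ bits of
advice. In particular, for every $d$, an algorithm with $o(n\log n)$ bits has
ratio at least $d/6$.
\end{theorem}

\begin{proof}
Identify $\F_q$ with the digits $0,\dots,q-1$. For a string $w$, let $\val w$
and $\val w^*$ be the base-$q$ integers obtained by padding $w$ on the right to
length $2L$ with the digits $0$ and $q-1$, respectively. Let $H=q^{2L}$ and
$s(h)=(3k)^{h-H-1}$ for $0\le h\le H$.

Each coordinate is \emph{owned} by one phase. An item of that phase has an entry
$1-k\,s(h)$, and we call $h$ its \emph{capacity}. Any other item has entry $0$ or
an entry $s(h')$, and we call $h'$ its \emph{request}. The following facts are
immediate.
\begin{itemize}
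\item[I] Two items of the owning phase do not fit together, since
  $k\,s(h)\le1/3$.
\item[II] An item with capacity $h$ does not fit with a request $h'>h$.
\item[III] An item with capacity $h$ fits, in this coordinate, with $k-1$ items
  whose requests are at most $h$.
\end{itemize}

Every phase $i$ owns a coordinate $i^0$, and every phase $i<k$ also owns
coordinates $i^+$ and $i^-$. This makes $3k-2$ coordinates. The entries are as
follows, where each item uses the strings of its own team.
\[
\begin{array}{c|c|c|c}
 & \text{capacity in phase } i & \text{request in phase } j>i
 & \text{request in phase } j<i\\ \hline
i^+ & \val{x+iy} & \val{(x+iy)[m_j]} & \text{none}\\
i^- & H-\val{x+iy} & H-\val{(x+iy)[m_j]}^* & \text{none}\\
i^0 & \val{r[n_i]} & \val{r[n_j]} & \val{r[n_i]}
\end{array}
\]
Each item is a function of its phase and record. Within a team, no request
exceeds the corresponding capacity. By I and III, $\opt=N$.

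Suppose that items of phases $i<j$ share a bin, and use primes for the strings of
the later item. Applying II to $i^+$ and $i^-$ gives
\[ \val{(x'+iy')[m_j]}\le\val{x+iy}\le\val{(x'+iy')[m_j]}^*, \]
so $(x+iy)[m_j]=(x'+iy')[m_j]$. Coordinate $i^0$ gives $r'[n_j]\le r[n_j]$ in
lexicographic order, and coordinate $j^0$ gives the reverse inequality. The two
items are thus compatible.

It follows that the items in a bin come from distinct phases and are pairwise
compatible. So every item after the first two in a bin has an offered window. By
Lemma~\ref{lem:main}, if at most $\frac\eps2N\log q$ bits are read, there is an
input with fewer than $k\eps N$ such items. On this input, the algorithm uses at
least $(1-\eps)kN/2$ bins. Choosing $\eps$ small proves the first statement.

For $d\ge7$, take $k=\lfloor(d+2)/3\rfloor\ge d/3$. For $d\le6$, the bound $d/6$ is
trivial.
\end{proof}

\subsection{Covering}

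\begin{theorem}\label{thm:cover}
Let $k\ge3$ and $d\ge k(k-1)+1$. Any algorithm for vector covering,
deterministic or randomized, with competitive ratio above
$\frac12+\frac1{2k-2}$ needs $\Omega(n\log n)$ bits of advice. In particular, an
algorithm with $o(n\log n)$ bits has ratio at most $\frac12+O(1/\sqrt d)$.
\end{theorem}

\begin{proof}
Keep the notation $\val w$ and $H$, but let $s(h)=(h+1)/(2N(H+1))$. For each pair
$i<j$, we use two coordinates. An item of phase $i$ or $j$ determines the number
$h=\val{(x+iy)[m_j]\;r[n_j]}$ from its record, where the two strings are
concatenated. Its two entries are
\[ \bigl(1-s(h),\,1-s(H-h)\bigr)\ \text{ in phase } i,\qquad
   \bigl(s(h),\,s(H-h)\bigr)\ \text{ in phase } j. \]
Items of other phases have zeros there. In one last coordinate, items of phase
$k$ have entry $1$ and all others have $0$. Each team covers a bin, and $\opt=N$.

In a coordinate of the pair $(i,k)$, the entries from phase $k$ total at most
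$1/2$. Together with the last coordinate, this shows that a covered bin contains
an item from every phase. If phases $i$ and $j$ are both single in a covered
bin, their two coordinates force the two values of $h$ to be equal. The two
items are then compatible.

Hence, in a covered bin, the item of every single phase after the first two has
an offered window. A covered bin with $z$ such items has at most $z+2$ single
phases, and so it has at least $2k-2-z$ items. On the input given by
Lemma~\ref{lem:main}, summing over the covered bins yields
\[ kN\ge(2k-2)\,\alg(\sigma)-k\eps N. \]
The ratio is therefore at most $(1+\eps)k/(2k-2)$. For the last statement, take
$k=\lfloor\sqrt d\rfloor$ when $d\ge9$.
\end{proof}

\section{A covering algorithm with advice of constant size}\label{sec:const}

The algorithm divides the input into streams. We use a standard argument with a
pessimistic estimator~\cite{R}.

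\begin{lemma}\label{lem:split}
Let $0<\delta<1$, and let $p_1,\dots,p_s$ be non-negative with sum $1$. Suppose
that each item arrives with $m$ weights in $[0,1]$. A deterministic online rule
can assign the items to $s$ streams so that, for all $i$ and $j$, the total $j$th
weight $X_{ij}$ in stream $i$ satisfies
\[ X_{ij}\ge(1-\delta)p_iX_j-\ln(sm)/\delta, \]
where $X_j$ is the total $j$th weight of all items.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_{i,j}\exp(\delta(1-\delta)p_iX_j-\delta X_{ij})$, computed from the
items seen so far. Suppose that the next item, with $j$th weight $w$, joins
stream $i$ with probability $p_i$. Since $e^{-\delta w}\le1-\delta(1-\delta)w$, the
term for $(i,j)$ is multiplied in expectation by at most
$e^{\delta(1-\delta)p_iw}(1-\delta(1-\delta)p_iw)\le1$. Some choice of stream
therefore does not increase $\Phi$, and the rule makes such a choice. Every term
then stays at most $sm$.
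\end{proof}

\begin{theorem}\label{thm:const}
For every $d$ and $\eps>0$, there is a $(\frac12-\eps)$-competitive algorithm for
vector covering with $O(1)$ bits of advice. No algorithm with $o(\log\log n)$
bits has ratio above $\frac12$.
\end{theorem}

\begin{proof}
The second statement is proved for $d=1$ in~\cite[Theorem~3.1]{BFKL}, and it
carries over by repeating the coordinate. For the first, let
$\delta=\min\{\eps/3,1/10\}$, $\Lambda=4d/\delta$, and $M=\opt$. We may assume that
$M$ exceeds any given constant.

Call a coordinate \emph{abundant} if its entries total more than $\Lambda M$, and
\emph{scarce} otherwise. The advice says which coordinates are scarce. Using
Lemma~\ref{lem:split}, the algorithm forms one stream with $p=\delta/d$ for each
abundant coordinate, and a \emph{main} stream with the remaining share, which is
at least $1-\delta$. The weights are the entries in the abundant coordinates and
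one weight for each of the types defined below. All streams use the same bins,
numbered $1,2,\dots$

\textbf{Abundant coordinates.}
The stream of an abundant coordinate $c$ receives volume at least
$(1-\delta)(\delta/d)\Lambda M-O(1)\ge2M-O(1)$ in $c$. It fills the bins in order,
moving on when its own items total at least $1$ in $c$. A bin takes volume less
than $2$, so the first $M-O(1)$ bins are covered in $c$. If no coordinate is
scarce, we are done.

\textbf{Types and blocks.}
For an item, let $u$ be its restriction to the scarce coordinates, and call the
sum $|u|$ of these entries its \emph{size}. Main-stream items of size $0$ are
placed arbitrarily. Put
\[ \eta=\frac{\delta}{4d\Lambda},\qquad G=(1+1/\eta)^d,\qquad
   \omega=\frac1{4G},\qquad\beta=\delta\omega. \]
An item with $|u|>\beta$ is \emph{large}. Its type $g$ is $u$ rounded down to
multiples of $\eta\beta$, and its weight is $w=1$. An item with $0<|u|\le\beta$ is
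\emph{small}. Its type $g$ is $u/|u|$ rounded down to multiples of $\eta$, and its
weight is $w=|u|$. Large and small types are kept distinct, and an item has weight
$0$ for the other types. There are constantly many types, at most $G$ of them
small. In both cases, each coordinate of $u-wg$ lies in $[0,\eta|u|]$.

A \emph{block} of a large type is a single item. The main-stream items of a small
type are grouped consecutively into blocks, and a block is closed when its weight
reaches $\omega$. Its weight is then at most $(1+\delta)\omega$. A block
contributes at least $g$ if its type is large, and at least $\omega g$ if it is
small.

\textbf{Patterns.}
Merge the covered bins of an optimal solution in pairs. The total size of the
input is at most $d\Lambda M$, so at most $\delta M$ merged bins have size above
$d\Lambda/\delta=1/(4\eta)$. Discard these. There remain
$F\ge(\frac12-\delta)M-1$ merged bins, each with level at least $2$ in every
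coordinate.

The \emph{pattern} of a merged bin has one slot for each large item, of that
item's type. For a small type of total weight $X$ in the bin, it has
$\lfloor X/\omega\rfloor$ slots. Filling all slots with blocks of the right types
gives at least
\[ 2-\eta\cdot\frac1{4\eta}-G\omega=\frac32 \]
in every scarce coordinate. A pattern has at most $1/(4\eta\beta)$ slots, so the
number of possible patterns is bounded by a constant $\Pi$.

Let $Q=\lceil\Pi/\delta\rceil$. The rest of the advice is a list in which a pattern
shared by $F'$ merged bins occurs $\lfloor QF'/F\rfloor$ times. The length of the
list is between $(1-\delta)Q$ and $Q$. The algorithm assigns patterns to the bins
$1,2,\dots$ by repeating the list. When a block begins, it is given the first
free slot of its type. Types with no slot in the list are placed arbitrarily.

\textbf{Counting.}
Suppose that the $F$ patterns have $b$ slots of some type in total. The main
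stream completes at least
\[ \frac{(1-\delta)^2}{1+\delta}\,b-O(1)\ge(1-3\delta)b-O(1) \]
blocks of this type, and one repetition of the list needs at most $Qb/F$ of them.
Hence all slots in the first $(1-3\delta)F/Q-O(1)$ repetitions are filled. The
first
\[ (1-4\delta)F-O(1)\ge(\tfrac12-3\delta)M-O(1) \]
bins are therefore covered in all coordinates.
\end{proof}

\section{A covering algorithm with advice of size $O(n\log\log n)$}

This section shows that the term $1/\sqrt d$ in Theorem~\ref{thm:cover} has the
right order. Assume $n\ge200$, and fix an optimal solution with $M\ge1$ covered
bins. We round the items down so that few distinct vectors remain, and show that
distinctly more than $M/2$ bins can still be covered.

\subsection{Cutting the optimal bins}

Let $B$ be a covered bin of the optimal solution and $c$ a coordinate. If some
item of $B$ has entry above $1/2$ in $c$, fix one such item as the \emph{owner}
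of $c$, and let the \emph{deficit} $\delta$ be $1$ minus its entry. Otherwise, there
is no owner and $\delta=1$. The other items of $B$ are the \emph{suppliers}. Their
entries in $c$ total at least $\delta$.

\begin{lemma}\label{lem:parts}
The bin $B$ can be partitioned into $P=\lfloor5\sqrt d\rfloor$ parts, some possibly
empty, with the following property. For each part $S$ and coordinate $c$, either
$c$ has an owner outside $S$, or the suppliers outside $S$ total at least
$\delta/8$ in $c$.
\end{lemma}

\begin{proof}
For each $c$ with $\delta>0$, choose disjoint sets $X_c,Y_c\subseteq B$, and weigh
their items by the entries in $c$. If there is an owner, $X_c$ consists of the
owner and $Y_c$ of the suppliers. Otherwise, add items to $X_c$ until its weight
reaches $1/4$. This weight is below $3/4$, so the remaining set $Y_c$ also has
weight at least $1/4$. Call $c$ \emph{bad} if one part holds more than half the
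weight of $X_c$ and more than half the weight of $Y_c$. A coordinate that is not
bad has the required property.

Put each item in one of $m=\lceil2\sqrt d\rceil$ parts at random. Draw an item from
each of $X_c$ and $Y_c$, independently and in proportion to weight. They lie in
the same part with probability $1/m$. Given that $c$ is bad, this probability
exceeds $1/4$. So $c$ is bad with probability at most $4/m$, and some partition has
at most $4d/m\le2\sqrt d$ bad coordinates.

While some $c$ is bad, split the offending part into its intersection with $X_c$
and the rest. This repairs $c$ and makes no other coordinate bad. We end with at
most $4\sqrt d+1\le5\sqrt d$ parts.
\end{proof}

Fix such a partition for each of the $M$ bins, with parts numbered $1,\dots,P$.

\subsection{Rounding the items}

Let $\rho=2^{-1/100}>0.993$, and let $K$ be a constant chosen later. For a
coordinate $c$, sort the $M$ deficits. The \emph{landmarks} are every
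$\lceil M/K\rceil$th deficit and the number $1$. A \emph{gap} is a maximal open
interval of positive numbers containing no landmark. Each gap contains the
deficits of at most $M/K$ bins.

Let $G_c$ consist of $0$ and all powers $\rho^j$, $j\ge0$, within a factor $n^5$ of a
positive landmark. Round every entry in coordinate $c$ down to the set
\[ G_c\cup\{1-g: g\in G_c\}. \]
This set has $O(\log n)$ elements, among them $0$, $1/2$, and $1$.

A bin is \emph{full} in $c$ if $\delta=0$. It is \emph{near} if $\delta>0$ is within a
factor $n^3$ of a landmark, and \emph{far} otherwise. A bin without an owner of $c$
is near. For a near bin, let $\delta^+$ be the smallest power of $\rho$ that is at
least $\delta$.

\begin{lemma}\label{lem:near}
If a bin is near in $c$, then the following hold in $c$ after rounding.
\begin{itemize}
\item[I] The owner, if there is one, has entry at least $1-\delta^+$.
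\item[II] The suppliers total at least $0.97\,\delta^+$.
\item[III] Suppliers that totaled at least $\delta/8$ now total at least
  $\delta^+/10$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $G_c$ contains $\delta^+$, which gives I. It also contains all powers of
$\rho$ in $[\delta/n^2,\delta]$. Hence an entry $e\ge2\delta/n^2$ is rounded to at least
$\rho\min\{e,\delta\}$. The smaller entries total at most $2\delta/n\le\delta/100$. So
suppliers with total $E$ retain at least $\rho\min\{E,\delta\}-\delta/100$. Since
$\delta\ge\rho\delta^+$, this gives II and III.
\end{proof}

\subsection{Recombining the parts}

The \emph{class} of a bin records, for each coordinate, whether the bin is full,
near, or far, and which part contains the owner, if any. For a near bin with
$\delta^+=\rho^j$, it also records $j\bmod400$. There are constantly many classes.
Within a class, two values of $\delta^+$ for the same coordinate are either equal
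or differ by a factor of at least $\rho^{-400}=16$.

\begin{definition}
A \emph{run} is a sequence $B_1,\dots,B_R$ of distinct bins of one class such that
the following hold in every coordinate.
\begin{itemize}
\item If the bins are far, their deficits are monotone and lie in distinct gaps.
\item If the bins are near, the values $\delta^+$ are constant or strictly monotone.
\item For each $i$, the rounded total of the suppliers outside part $i$ is weakly
  monotone.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:runs}
For every $R$, there is a constant $R_0$, independent of $K$, such that all but
$R_0(dM/K+1)$ of the $M$ bins can be divided into runs of length $R$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Szekeres theorem~\cite{ES}, every sufficiently long sequence of
reals has a subsequence of prescribed length that is constant or strictly
monotone. Apply the pigeonhole principle to the classes, and then apply this fact
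to each of the at most $d(P+1)$ quantities in the definition. We obtain a constant
$R_0$ such that any $R_0$ bins contain a run, provided that no two of them are far
in the same coordinate with deficits in the same gap.

Choosing one bin rules out at most $dM/K$ others. So $R_0$ suitable bins can be
chosen greedily as long as more than $R_0(dM/K+1)$ bins remain. Remove runs until
this is no longer the case.
\end{proof}

\begin{lemma}\label{lem:recombine}
Let $B_1,\dots,B_R$ be a run, $1<t<R$, and $1\le i\le P$. Let $C_{t,i}$ consist of
part $i$ of $B_t$ and all parts other than $i$ of both $B_{t-1}$ and $B_{t+1}$. Then
$C_{t,i}$ covers a bin after rounding.
\end{lemma}

\begin{proof}
Fix a coordinate $c$. If it has an owner outside part $i$, then $C_{t,i}$ contains
the owners from both neighbors of $B_t$, and each has rounded entry at least
$1/2$. Otherwise, $C_{t,i}$ contains the owner from $B_t$, if there is one. By
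Lemma~\ref{lem:parts}, each neighbor then contributes suppliers that, before
rounding, total at least an eighth of its deficit. If the bins are full, the owner
suffices. Three cases remain. Let $\delta$ be the deficit of $B_t$.

\textbf{Case 1:} The bins are far. One neighbor has deficit $\delta'>\delta$ in
another gap. So there is a landmark $\lambda$ with $n^3\delta<\lambda<\delta'/n^3$. Let
$g\in[\rho\lambda,\lambda]$ be a power of $\rho$. Then $g\in G_c$ and $g\ge\delta$, so the
owner has rounded entry at least $1-g$. The neighbor contributes a supplier with
entry at least $\delta'/(8n)\ge g$, and this entry is still at least $g$ after
rounding.

\textbf{Case 2:} The bins are near and $\delta^+$ is strictly monotone. For one
neighbor, this value is at least $16\delta^+$. By Lemma~\ref{lem:near}, that neighbor
contributes at least $1.6\,\delta^+$, while only $\delta^+$ is needed.

\textbf{Case 3:} The bins are near and $\delta^+$ is constant. By monotonicity, one
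neighbor has at least as much rounded supply outside part $i$ as $B_t$. Together
with the suppliers in part $i$ of $B_t$, this amounts to at least $0.97\,\delta^+$. The
other neighbor adds at least $\delta^+/10$, so the total exceeds $\delta^+$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:sqrt}
For every $d$, there is an algorithm for vector covering with $O(n\log\log n)$ bits
of advice and competitive ratio at least $\frac12+\frac1{20\sqrt d}$.
\end{theorem}

\begin{proof}
A run gives $(R-2)P$ sets $C_{t,i}$, and each item lies in at most $2P-1$ of them.
Giving each set weight $1/(2P-1)$ yields a fractional covering with rounded items.
By Lemmas~\ref{lem:runs} and~\ref{lem:recombine}, its value is at least
\[ \Bigl(1-\frac2R\Bigr)\frac{P}{2P-1}\Bigl(M-R_0\bigl(dM/K+1\bigr)\Bigr). \]
We have $\frac{P}{2P-1}>\frac12+\frac1{4P}\ge\frac12+\frac1{20\sqrt d}$. Choose first $R$
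and then $K$ large enough that the value is at least
$(\frac12+\frac1{20\sqrt d}+\gamma)M-O(1)$ for some constant $\gamma>0$.

Let $T=O(\log^d n)$ bound the number of distinct rounded vectors. If $M\le T^2$, the
oracle names the bin of each item in the optimal solution, using $O(\log\log n)$
bits per item. It does the same if $n<200$.

Otherwise, consider the linear program that maximizes the number of covered bins
for the rounded items. It has a variable for each covering multiset of rounded
items, and a constraint for each rounded vector that limits its use to the number
of copies in the input. An optimal basic solution has at most $T$ non-zero
variables. Rounding these down loses at most $T<\sqrt M\le\gamma M+O(1)$ bins.

The oracle numbers the rounded vectors and writes the resulting solution in terms
of these numbers, using $O(T^2\log n)$ bits. It then writes the number of each
item's rounded vector, using $O(\log T)=O(\log\log n)$ bits per item. The algorithm
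puts each item in a free slot with that number, or anywhere if none remains. It
never needs the rounded values themselves. All slots are filled, and each item
dominates its rounded vector, so all planned bins are covered.
\end{proof}

\section{Concluding remarks}

For vector packing, the best ratio is $\Theta(d)$ for every advice size in
$o(n\log n)$. For vector covering, constant advice gives ratios arbitrarily close to
$1/2$, and $o(n\log n)$ bits improve this by $\Theta(1/\sqrt d)$. The proof of
Lemma~\ref{lem:main} never uses that the items of a phase arrive one at a time.
Theorems~\ref{thm:pack} and~\ref{thm:cover} therefore also hold when each of the $k$
phases is revealed as a batch.

Several questions are not settled here. The leading constant for packing is only
shown to lie between $1/6$ and $1$. The constant in the bound $\Omega(n\log n)$ of
Theorem~\ref{thm:pack} is exponentially small in $d$, and we do not know its true
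dependence on the dimension. For covering, we do not know whether $O(\log\log n)$
bits give ratio $1/2+\Omega(1/\sqrt d)$.

\end{document}
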